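\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,braket}
\newtheorem{result}{Result}
\newtheorem{lemma}{Lemma}
\newcommand{\Heff}{H_{\mathrm{eff}}}

\begin{document}

\begin{center}{\Large \textbf{
Absence of avalanche-stable many-body localization\\ in a quasiperiodic Fibonacci chain
}}\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\section*{Abstract}
{\bf
Simulations of short chains suggest that interacting fermions in a Fibonacci potential become many-body localized once the potential strength $h$ exceeds a critical value.
We prove that, for every $h$ and every interaction strength, the chain has no complete family of number-conserving integrals of motion that are quasi-local in operator norm.
If their tails are measured only at infinite temperature, their localization length is at least $1/\ln 2$, which is the threshold of the avalanche instability.
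We also find that interactions enhance delocalization at strong potential.
At the Heisenberg point they create a soliton that travels ballistically over distances up to $o(\sqrt h)$, during times in which the free chain transmits almost nothing.
This soliton takes the chain strictly beyond the avalanche threshold on a range of scales that grows with $h$.
Our analysis is entirely analytical and uniform in the system size.}

\tableofcontents

\section{Introduction}
\label{sec:intro}
A many-body localized (MBL) system is characterized by a complete family of quasi-local conserved spins, the l-bits~\cite{spa,hno,huveneers}.
For strongly disordered chains they have been constructed, under an assumption on level statistics, with tails controlled in operator norm~\cite{imbrie,dhh,borgnia}.
Numerical work usually measures the tails in the weaker infinite-temperature norm, where their decay length $\xi$ decides the stability of the phase.
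An l-bit at distance $d$ from a thermal inclusion relaxes at a rate $e^{-2d/\xi}$, while an inclusion that has absorbed $d$ sites on each side has a level spacing of order $4^{-d}$.
According to avalanche theory~\cite{avalanche,morningstar,tuvu}, localization is therefore stable only if
\begin{equation}
\xi<\xi_c=1/\ln 2 .
\end{equation}

Mac\'e, Laflorencie and Alet~\cite{mace} asked whether MBL can occur when the free particles are never localized. They considered the open chain
\begin{equation}
\label{eq:model}
H=\sum_i V_i-\sum_i h_in_i+h_{\rm BC},\qquad
V_i=\tfrac12\big(c_i^\dagger c_{i+1}+c_{i+1}^\dagger c_i\big)+\Delta\, n_in_{i+1},
\end{equation}
where $h_i=+h$ on the letters A and $h_i=-h$ on the letters B of the Fibonacci word, and $h_{\rm BC}$ is a fixed potential on the two end sites.
From exact numerics at $\Delta=1$ and $L\le24$ they inferred a transition to an l-bit phase at $2\le h^*\le3.5$, and concluded that interactions do not enhance delocalization.
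Later simulations found diffusion at small $\Delta$~\cite{varma}, and examined the dynamics~\cite{chiaracane} and the connection with the Aubry-Andr\'e model~\cite{strkalj}.
Tu, Li and Das Sarma~\cite{tuli} recently noted that the findings at large $h$ remain inconsistent. They constructed a different, solvable chain in which mirror resonances delocalize rare eigenstates.
The rigorous propagation bounds that we know for Eq.~\eqref{eq:model}, such as those of Ref.~\cite{dlly}, concern $\Delta=0$.

Does a sufficiently strong potential produce a stable l-bit phase?
We show that the regime $\xi<\xi_c$ is never reached.
That a single delocalized particle conflicts with l-bits in operator norm is to be expected.
The difficulty is to say something at infinite temperature, where empty regions are rare and can be invaded by the surrounding fermions.
Rare fluctuations of the state have been invoked heuristically against many-body mobility edges~\cite{bubbles}; here we turn them into inequalities.
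We then exhibit a second, purely many-body, channel of propagation.

Sec.~\ref{sec:model} fixes the notation and Sec.~\ref{sec:free} gives the one-particle estimate that we need.
In Sec.~\ref{sec:nogo} we prove $\xi\ge\xi_c$ for all $h$ and $\Delta$.
We construct the soliton in Sec.~\ref{sec:strong}, derive its dynamical consequences in Sec.~\ref{sec:dynamics}, and discuss what remains open in Sec.~\ref{sec:conclusion}.

\section{The Fibonacci chain}
\label{sec:model}

\paragraph{Molecules}
A sample is any factor of length $L$ of the fixed point of $A\to AB$, $B\to A$.
Let $\tau=(1+\sqrt5)/2$.
The number of B's in a factor of length $r$ differs from $r/\tau^2$ by less than one~\cite{lothaire}.
The words BB, AAA, BABAB and AABAABAA do not occur.
Hence the chain splits into \emph{molecules}: \emph{triples} BAB, each separated from the next by a \emph{short} molecule AA or a \emph{long} molecule AABAA.
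We call a pair AA a \emph{dimer}.

\paragraph{Averaging over states}
Supports of operators refer to the equivalent spin chain. We write $Y(t)=e^{iHt}Ye^{-iHt}$, and $\|Y\|_\infty$ for the operator norm.
For operators that commute with the particle number $N$, let
\begin{equation}
\|Y\|^2=\sum_N w_N\,\mathrm{Tr}_N\, Y^\dagger Y,
\qquad
W=\sum_N w_N\binom{L-r}{N-1}.
\end{equation}
Here $W$ is the weight of a given one-particle state of a segment of $r$ sites. We treat three choices of $w_N$ together:
\begin{itemize}
\item[(a)] infinite temperature, $w_N=2^{-L}$, for which $W=2^{-r}$;
\item[(b)] the normalized trace at half filling, the sector used in Ref.~\cite{mace}. Here $W\to2^{-r}$ as $L\to\infty$, and we take $L$ large enough that $W\ge2^{-r-1}$;
\item[(c)] the one-particle sector, $w_N=\delta_{N,1}$, for which $W=1$.
\end{itemize}
These norms are invariant under number-conserving unitaries, and both $\|YY'\|$ and $\|Y'Y\|$ are at most $\|Y'\|_\infty\|Y\|$.
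By a \emph{local term} we mean one of the operators $n_i$ or $V_i$. Its operator norm is at most $g=\max(1,|\Delta|)$.
In all three cases,
\begin{equation}
\label{eq:compare}
\|[Y,O]\|\le2\|[Y,O]\|_\infty\qquad\text{for every local term }O.
\end{equation}
In case (c) this holds because $O$ has rank at most two in the one-particle sector.

\paragraph{L-bits}
A \emph{complete family of l-bits} is a family of mutually commuting Hermitian operators $Z_j$, one per site, such that $Z_j^2=1$, $[Z_j,N]=0$, and $H$ is a function of the $Z_j$.
It has \emph{tails} $\varepsilon(d)$ in a given norm if $[Z_j,O]$ has norm at most $\varepsilon(d)$ for every local term $O$ at distance $d$ from site $j$.
We assume nothing about the couplings between l-bits or about the operators that flip them.

\section{The non-interacting Fibonacci chain}
\label{sec:free}
One fermion on an isolated segment $\{1,\dots,r\}$, $r\ge2$, evolves with the tridiagonal matrix $\mathcal H$ that has diagonal entries $-h_i$ and off-diagonal entries $1/2$.
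The transfer matrices are
\[
\mathcal T_i(E)=\begin{pmatrix}2(E+h_i)&-1\\1&0\end{pmatrix}.
\]
Let $E_0$ be any energy in the spectrum of the infinite free chain.
Damanik and Lenz~\cite[Lemma 5.2]{dl}, extending Ref.~\cite{it}, proved that the product of the $\mathcal T_i(E_0)$ along any factor of length at most $r$ has norm at most
\begin{equation}
\label{eq:Lambda}
\Lambda=C_0\,r^{\mu},
\end{equation}
where $C_0\ge1$ and $\mu$ depend only on $h$.
We convert this into a bound on the amplitude $a(t)=|\braket{r|e^{-i\mathcal Ht}|1}|$, following the method of Ref.~\cite{dt}.

\begin{lemma}
\label{lem:free}
For any potential, suppose that all products of consecutive $\mathcal T_i(E_0)$ in the segment have norm at most $\Lambda\ge1$, for some real $E_0$.
Then $a(t)=1/(6\Lambda^2r)$ at some time $0<t\le t_r=2\Lambda r\ln(6\Lambda^2r)$.
At that time the commutator of $e^{i\mathcal Ht}\ket1\!\bra1e^{-i\mathcal Ht}$ with $\ket r\!\bra r$ has Hilbert-Schmidt norm at least $1/(6\Lambda^2r)$.
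\end{lemma}

\begin{proof}
Put $\eta=1/(2\Lambda r)$ and $E=E_0+i\eta$.
Expanding in $\eta$ gives $\|\mathcal T_r(E)\cdots\mathcal T_1(E)\|_\infty\le\Lambda(1+2\eta\Lambda)^r\le3\Lambda$.
The upper left entry of this product is $D=\det 2(E-\mathcal H)$. By Cramer's rule,
\[
\frac{2}{3\Lambda}\le\frac2{|D|}=\big|\braket{r|(E-\mathcal H)^{-1}|1}\big|
\le\int_0^\infty e^{-\eta t}a(t)\,dt\le\frac1\eta\Big(\max_{0\le t\le t_r}a(t)+e^{-\eta t_r}\Big).
\]
The maximum is thus at least $1/(6\Lambda^2r)$, and this value is attained because $a(0)=0$.
The commutator of two rank-one projectors with overlap $a$ has squared norm $2a^2(1-a^2)$, which here exceeds $a^2$.
\end{proof}

\section{Absence of avalanche-stable localization}
\label{sec:nogo}
In this section $h>0$ and $\Delta$ are arbitrary.
Take any segment of any sample, not containing an end site, and relabel the sites so that it is $I=\{1,\dots,r\}$.
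Let $\mathcal O=\{V_0,n_1\}$ and $\mathcal O'=\{n_r,V_r\}$ be the local terms at its two ends.
No constant below depends on $L$, on the sample or on the position of $I$.

\subsection{Spreading of operators}

\begin{result}
\label{res:otoc}
There is $z=z(h,\Delta)$ such that, for every $r\ge2$,
\begin{equation}
\|[O(t),O']\|^2\ge W\,r^{-z}
\end{equation}
for some $O\in\mathcal O$, $O'\in\mathcal O'$ and $|t|\le r^z$.
\end{result}

At infinite temperature, the out-of-time-order commutator thus reaches $2^{-r}r^{-z}$ in polynomial time. The exponential rate does not depend on $h$.
By Eq.~\eqref{eq:compare}, case (c) gives $\|[O(t),O']\|_\infty\ge r^{-z/2}/2$. This rules out a logarithmic light cone with tails decaying faster than every power.

\begin{proof}
We first show that disconnecting $I$ from the rest of the chain costs only a power of the time.
Interaction-picture estimates of this kind appear in Refs.~\cite{nr,tb}.
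For a number-conserving Hamiltonian $G$ with Heisenberg evolution $\alpha_t$, let $\mathcal C_G$ be the maximum of $\|[\alpha_t(O),O']\|$ over $O\in\mathcal O$, $O'\in\mathcal O'$ and $|t|\le t_r$.

The evolution generated by $G-V_0$ is $\Omega_t\alpha_t(\cdot)\Omega_t^\dagger$, with $\Omega_t=e^{i(G-V_0)t}e^{-iGt}$.
Since $\dot\Omega_t=-i\Omega_t\alpha_t(V_0)$, we have
\[
\|\Omega_t^\dagger O'\Omega_t-O'\|=\|\Omega_tO'\Omega_t^\dagger-O'\|\le\Big|\int_0^t\|[\alpha_u(V_0),O']\|\,du\Big|\le t_r\,\mathcal C_G .
\]
Consequently
\[
\|[\Omega_t\alpha_t(O)\Omega_t^\dagger,O']\|=\|[\alpha_t(O),\Omega_t^\dagger O'\Omega_t]\|\le(1+2gt_r)\,\mathcal C_G .
\]
Exchanging $\mathcal O$ and $\mathcal O'$ amounts to $t\to-t$, so $V_r$ can be removed in the same way.
For $K=H-V_0-V_r$ we obtain $\mathcal C_K\le(1+2gt_r)^2\,\mathcal C_H$.

Now $K=H_I+H_{\rm out}$ is decoupled, and $H_I$ reduces to $\mathcal H$ when $I$ contains one fermion.
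We keep only these states in the trace and apply Lemma~\ref{lem:free} with $O=n_1$ and $O'=n_r$. This gives $\mathcal C_K\ge\sqrt W/(6\Lambda^2r)$, and so
\[
\mathcal C_H\ge\frac{\sqrt W}{6\Lambda^2r\,(1+2gt_r)^2}.
\]
By Eq.~\eqref{eq:Lambda}, both $t_r$ and the denominator are bounded by powers of $r$.
\end{proof}

\subsection{Tails of the l-bits}
L-bits are known to imply a logarithmic light cone~\cite{kca,nr,borgnia}.
To reach the threshold $\xi_c$ we need a version that uses only averaged norms and loses nothing in the exponent.
Split a complete family of l-bits into two arbitrary classes $\mathcal L$ and $\mathcal R$, and define
\begin{equation}
\Gamma(O,O')=\sum_{j\in\mathcal R}\|[Z_j,O]\|^2+\sum_{j\in\mathcal L}\|[Z_j,O']\|^2 .
\end{equation}
Each term is proportional to the initial decay rate of $Z_j$ when white noise couples to $O$ or $O'$.

\begin{lemma}
\label{lem:cone}
For local terms $O,O'$ at distance $d\ge1$, and with $C$ depending only on $\Delta$,
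\[
\|[O(t),O']\|\le C(1+|t|)\big(\sqrt{\Gamma(O,O')}+e^{-d}\big).
\]
\end{lemma}

\begin{proof}
The maps $Y\mapsto(Y+Z_jYZ_j)/2$ are commuting orthogonal projections for $\|\cdot\|$, and they do not increase $\|\cdot\|_\infty$.
Apply those with $j\in\mathcal R$ to $O$ and those with $j\in\mathcal L$ to $O'$, and call the results $\tilde O$ and $\tilde O'$.
Then $\|O-\tilde O\|^2+\|O'-\tilde O'\|^2\le\Gamma/4$. Hence $F(t)=[\tilde O(t),\tilde O']$ satisfies
\begin{equation}
\label{eq:F}
\|F(t)-[O(t),O']\|\le2g\sqrt\Gamma\qquad\text{for all }t.
\end{equation}

Let $\Pi_{xy}$ project on the values $x$ of the l-bits in $\mathcal L$ and $y$ of those in $\mathcal R$, and let $E_{xy}$ be the corresponding energy.
The operator $\tilde O$ changes only $x$, and $\tilde O'$ changes only $y$.
Each block of $F$ therefore contains only two frequencies:
\[
\Pi_{x'y'}F(t)\Pi_{xy}=e^{it(E_{x'y'}-E_{xy'})}Y_1-e^{it(E_{x'y}-E_{xy})}Y_2,
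\]
where $Y_1$ and $Y_2$ do not depend on $t$.
A sequence $f_n=\zeta_1^nY_1-\zeta_2^nY_2$ with $|\zeta_1|=|\zeta_2|=1$ obeys
\[
f_n=u_nf_1-\zeta_1\zeta_2u_{n-1}f_0,\qquad u_n=\sum_{p=0}^{n-1}\zeta_1^p\zeta_2^{n-1-p},\qquad|u_n|\le n .
\]
The blocks are mutually orthogonal, so $\|F(t)\|\le n\|F(t/n)\|+(n-1)\|F(0)\|$.
Using Eq.~\eqref{eq:F} and $[O,O']=0$, we find
\[
\|[O(t),O']\|\le n\big(\|[O(t/n),O']\|+4g\sqrt\Gamma\big).
\]
Take $n=\lfloor|t|\rfloor+1$.
For $|u|\le1$ the Lieb-Robinson bound gives $\|[O(u),O']\|_\infty\le Ce^{-d}$, with a constant that does not involve the on-site potential~\cite{nsy}.
Eq.~\eqref{eq:compare} concludes the proof.
\end{proof}

\begin{result}
\label{res:lbits}
For $r\ge r_0(h,\Delta)$, every complete family of l-bits and every splitting satisfy
\begin{equation}
\label{eq:Gamma}
\max_{O\in\mathcal O,\,O'\in\mathcal O'}\Gamma(O,O')\ge W\,r^{-3z-1}.
\end{equation}
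Consequently, for arbitrarily long samples and tails that are uniform in $L$:
\begin{itemize}
\item[(i)] no complete family has operator-norm tails that decay faster than every power;
\item[(ii)] tails $Ce^{-d/\xi}$ at infinite temperature, or at half filling, require $\xi\ge\xi_c$.
\end{itemize}
\end{result}

\begin{proof}
Combine Result~\ref{res:otoc} with Lemma~\ref{lem:cone} at $d=r-1$.
The term $e^{-d}$ is negligible for large $r$ because $W\ge2^{-r-1}$. This gives Eq.~\eqref{eq:Gamma}.
Now take $\mathcal L=\{j\le r/2\}$, so that $\Gamma\le2\sum_{d\ge r/2-1}\varepsilon(d)^2$.
Case (c) and Eq.~\eqref{eq:compare} give (i).
Cases (a) and (b) give $C'e^{-r/\xi}\ge2^{-r-1}r^{-3z-1}$ for all large $r$, which is (ii).
\end{proof}

Eq.~\eqref{eq:Gamma} holds for \emph{every} segment. The long tails are therefore not confined to exceptional samples or positions.

\subsection{Time-averaged densities}
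The imbalance plateau seen in Ref.~\cite{mace} is described by the infinite-time averages of the $n_j$.
These are conserved and sum to $N$, but they are not binary operators~\cite{ckva}.
They obey the same bound, without any assumption of completeness or mutual commutation.

\begin{result}
\label{res:densities}
Suppose that arbitrarily long samples have conserved operators $q_j$ with $\sum_jq_j=N$.
Suppose that, in the norm $(2^{-L}\mathrm{Tr}\,Y^\dagger Y)^{1/2}$, each $q_j$ is within $Ce^{-d/\xi}$ of an operator supported within distance $d$ of $j$, uniformly in $j$, $d$ and $L$.
Then $\xi\ge\xi_c$.
\end{result}

\begin{proof}
Let $r=2m$ and $P=\sum_{j>m}(n_j-q_j)=-\sum_{j\le m}(n_j-q_j)$.
By the first expression $P$ is close to an operator on the sites $\ge2$, and by the second it is close to an operator on the sites $\le r-1$.
Normalized partial traces are commuting orthogonal projections.
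Hence $P$ is within $\gamma=C'e^{-r/2\xi}$ of its projection $P'$ on operators supported in $\{2,\dots,r-1\}$.

Since the $q_j$ are conserved, $i[H,P]$ equals the current $\mathcal J=\frac i2(c_m^\dagger c_{m+1}-c_{m+1}^\dagger c_m)$.
Take the normalized trace of this identity over the complement of $I$.
The term $H_{\rm out}$ drops out, and $V_0$ and $V_r$ commute with $P'$, so $\|\mathcal J-i[H_I,P']\|\le C''r\gamma$.
As this operator acts on $r$ sites,
\begin{equation}
\label{eq:current}
\|\mathcal J-i[H_I,P']\|_\infty\le C''\,2^{r/2}\,r\gamma .
\end{equation}

Let $\psi$ be the one-particle state on $I$ that solves the eigenvalue equation at $E_0$ on the sites $2,\dots,r-1$, with $(\psi_m,\psi_{m+1})=(1,i)$.
Then $\braket{\psi|\mathcal J|\psi}=-1$ and $\braket{\psi|\psi}\le2r\Lambda^2$.
Subtract from $P'$ its vacuum expectation value. It then has no matrix element between $\psi$ and the one-particle states $\ket1$ and $\ket r$.
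Since $(H_I-E_0)\psi$ is a combination of these two states, $\braket{\psi|[H_I,P']|\psi}=0$.
Eq.~\eqref{eq:current} now gives $1\le2C''r^2\Lambda^2\,2^{r/2}\gamma$, and $r\to\infty$ yields $\xi\ge1/\ln2$.
\end{proof}

\section{The strong potential regime}
\label{sec:strong}
The bounds above come from the motion of one particle, which becomes slower as $h$ grows.
We now show that the interaction opens a faster channel.
Unless stated otherwise $\Delta=1$, as in Ref.~\cite{mace}. From here on the constants do not depend on $h\ge1$.

\subsection{Effective Hamiltonian}
Write $H=-hN+2hN_B+H_1+T_++T_-$.
Here $N_B$ counts the fermions on B sites, and $T_+=T_-^\dagger=\frac12\sum c_b^\dagger c_a$ runs over the bonds between an A site $a$ and a B site $b$.
The operator $H_1$ contains the hopping inside dimers, the interaction and $h_{\rm BC}$.
It conserves every $n_b$, and it is a sum of commuting local operators, one for each maximal block of A's, up to the boundary term.

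We make three Schrieffer-Wolff rotations, as in standard strong-coupling expansions~\cite{mgy}.
The generator $S_1=(T_+-T_-)/2h$ removes $T_\pm$. At order $1/h$ it leaves $[S_1,H_1]+Q/8h$, where $Q=4[T_+,T_-]$. Away from the ends of the chain,
\begin{equation}
\label{eq:Q}
Q=\sum_{\rm BAB}\big(c_b^\dagger c_{b'}+{\rm h.c.}\big)-\sum_{\rm ABA}\big(c_a^\dagger c_{a'}+{\rm h.c.}\big)+2N_B-N_{\rm dimer}-2N_{\rm single}.
\end{equation}
The hops connect the outer sites of each three-letter word. The last two terms count the fermions on dimers and on isolated A sites.

Next write $[S_1,H_1]=Y_++Y_-$, where $Y_\pm$ changes $N_B$ by $\pm1$. The generator $S_2=(Y_+-Y_-)/2h$ removes this term.

Finally decompose $Q=\sum_\omega Q_\omega$ with $[H_1,Q_\omega]=\omega Q_\omega$.
Because $H_1$ is a sum of commuting local operators, the $Q_\omega$ have bounded range, and $\omega$ lies in a finite set independent of $L$.
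The generator $S_3=\sum_{\omega\ne0}Q_\omega/(8h\omega)$ commutes with $N_B$ and removes all $Q_\omega$ with $\omega\neq0$.
With $U=e^{S_3}e^{S_2}e^{S_1}$, we obtain
\begin{equation}
UHU^\dagger=\Heff+R,\qquad \Heff=-hN+2hN_B+H_1+\frac{Q_0}{8h}.
\end{equation}
Thus $\Heff$ retains only the \emph{resonant} hops of Eq.~\eqref{eq:Q}, those that conserve $H_1$.

\paragraph{Error bound}
Let $Y$ be supported on an interval of $r$ sites, with $\|Y\|_\infty\le1$.
Each generator is a sum of terms of bounded range and of size $O(1/h)$. So $UYU^\dagger$ and $U^\dagger YU$ are within $Cr/h$ of $Y$.
By Taylor's formula with integral remainder, $R$ is a finite sum of averages of bounded-range interactions of strength $O(h^{-2})$, each conjugated by at most three factors $e^{uS_i}$ with $0\le u\le1$.
By the Lieb-Robinson bound the conjugated terms have exponential tails, and so $\|[R,Y]\|_\infty\le Cr/h^2$.
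If the evolution $Y_{\rm eff}(t)$ under $\Heff$ stays supported in the same interval at all times, Duhamel's formula gives
\begin{equation}
\label{eq:error}
\|Y(t)-Y_{\rm eff}(t)\|_\infty\le Cr\Big(\frac1h+\frac{|t|}{h^2}\Big).
\end{equation}
The same derivation applies to any fixed $\Delta$.

\subsection{Dimer states}
Let the two B neighbours of a dimer have occupations $b$ and $b'$.
The empty dimer has energy $0$ in $H_1$, and the full dimer has energy $1+b+b'$. We call both \emph{even}.
A singly occupied, or \emph{odd}, dimer has energies
\begin{equation}
\label{eq:dimer}
\frac{b+b'}2\pm e,\qquad e=\begin{cases}1/2&b=b',\\1/\sqrt2&b\ne b'.\end{cases}
\end{equation}
Its lower state is $\cos\delta\ket{10}-\sin\delta\ket{01}$, where $\delta=\pi/4$ if $b=b'$, $\delta=\pi/8$ if $(b,b')=(0,1)$, and $\delta=3\pi/8$ if $(b,b')=(1,0)$.
These are the magic angle states of Ref.~\cite{mace}.

The energies \eqref{eq:dimer} are never integers, whereas those of even dimers and of isolated A sites are.
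A hop between a dimer and the centre of a triple is therefore never resonant.
Only two processes survive in $Q_0$: the exchange of the two B occupations of a triple, and the hop across the centre of a long molecule.
In particular, $\Heff$ conserves the charge of each molecule.
By Eq.~\eqref{eq:error}, the density at the centre of a triple is frozen for $t\ll h^2$, which is consistent with the imbalance plateau of Ref.~\cite{mace}.

\subsection{The magic angle soliton}
\label{sec:soliton}
Consider a window $M_0X_1M_1\cdots X_kM_k$ of $r$ sites, at least three sites away from the ends of the chain.
The $M_j$ are triples and the $X_j$ are short or long molecules.
Set $\beta_0=0$. Put $\beta_j=1-\beta_{j-1}$ if $X_j$ is short, and $\beta_j=\beta_{j-1}$ if $X_j$ is long.
We fill the window as follows.
\begin{itemize}
\item The centre of each $M_j$ has an arbitrary fixed occupation $s_j$.
\item For $0<j<k$, the two B sites of $M_j$ have occupations $(\beta_j,1-\beta_j)$, and we call $M_j$ \emph{standing}, or $(1-\beta_j,\beta_j)$, and we call it \emph{fallen}.
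\item The end triples have occupations $(\beta_0,\beta_0)$ and $(\beta_k,\beta_k)$. Seen from inside the window, $M_0$ looks fallen and $M_k$ looks standing.
\item A short molecule is an odd dimer.
\item The centre of a long molecule $X_j$ has occupation $m_j=1-\beta_j$. One of its dimers is odd and the other holds $2m_j$ fermions. It is \emph{standing} if the odd dimer is the left one, and \emph{fallen} otherwise.
\item Every odd dimer is in its lower state, given the occupations of its neighbours.
\end{itemize}
We call the inner triples and the long molecules \emph{dominoes}, and number them $1,\dots,\ell$ from the left. The end triples serve as the neighbours of the first and last domino.
Let $\ket q$, $0\le q\le\ell$, be the state in which exactly the first $q$ dominoes have fallen, and let $\mathcal K$ be the span of these states.
Counting letters gives $k=2\#B-\#A-3$ and $\ell=\#B-k-3$, so that
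\begin{equation}
\label{eq:count}
k=r/\tau^4+O(1),\qquad\ell=r/\tau^3+O(1).
\end{equation}

\begin{lemma}
\label{lem:domino}
The product of $\mathcal K$ with the Hilbert space outside the window is invariant under $\Heff$.
On this product, for suitable phases of the $\ket q$, $\Heff$ is the sum of an operator acting outside the window and of
\begin{equation}
\label{eq:path}
J\sum_{q=0}^{\ell-1}\big(\ket{q+1}\!\bra q+{\rm h.c.}\big),\qquad J=\frac{\cos^2(\pi/8)}{8h}.
\end{equation}
\end{lemma}

\begin{proof}
We show that $Q_0$ flips a domino exactly when its left neighbour is fallen and its right neighbour is standing, with an amplitude of modulus $\cos^2(\pi/8)$.
In a state $\ket q$, at least one of these two conditions always holds.

\emph{Long molecule $X_j$.}
The hop moves the odd dimer to the other side of the centre.
The B site to the left of $X_j$ has occupation $\beta_j$ exactly when $M_{j-1}$ is fallen.
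The B site to its right has occupation $\beta_j$ exactly when $M_j$ is standing.
If only one condition holds, these occupations differ. Then $e$ changes, the energy change is irrational, and the hop is not resonant.
If both hold, the only resonant final state is the mirror image of the initial one.
Since $m_j\ne\beta_j$, the odd dimer then has amplitude of modulus $\cos(\pi/8)$ on the site next to its empty B neighbour.
For $m_j=0$ this is the inner site, which is where the fermion must be in order to hop.
For $m_j=1$ it is the outer site, which is where the fermion must be for the full dimer to hop in.
The overlap with the final state gives the same factor again, so the amplitude is $\cos^2(\pi/8)$.

\emph{Inner triple $M_j$.}
Let $b_-$ and $b_+$ be the B occupations on the far sides of the dimers to its left and right.
If the left neighbouring domino is fallen, the left dimer is odd and $b_-=1-\beta_j$.
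If it is standing, then either the left dimer is even ($X_j$ long) or $b_-=\beta_j$ ($X_j$ short).
Likewise, if the right neighbouring domino is standing, the right dimer is odd and $b_+=1-\beta_j$.
If it is fallen, then either the right dimer is even or $b_+=\beta_j$.
The exchange switches the value of $e$ for each adjacent odd dimer. There are three cases.
\begin{itemize}
\item Only one dimer is odd. The energy change is irrational, so the exchange is not resonant.
\item Both are odd and $b_-\ne b_+$. The two dimers have the same $e$, which switches to $e'\ne e$. Up to an unchanged constant, the energy goes from $-2e$ to $0$ or $\pm2e'$. The exchange is not resonant.
\item Both are odd and $b_-=b_+$, which happens exactly when both conditions hold. The two dimers exchange their values of $e$. The only resonant final state has both in their lower state. Each angle $\delta$ changes by $\pm\pi/8$, so the amplitude is $\cos^2(\pi/8)$.
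\end{itemize}

Hence $Q_0$ connects $\ket q$ only to $\ket{q\pm1}$.
As these transitions are resonant, $H_1$ takes the same value on all $\ket q$. So do the remaining diagonal terms.
Signs on a path can be absorbed in the phases of the states.
Finally, each end triple has two equal B occupations and cannot flip.
The terms outside the window see it only through these frozen occupations.
\end{proof}

The boundary between fallen and standing dominoes is thus a free particle on a \emph{uniform} lattice: the quasiperiodicity has disappeared.
A similar wave is known in a driven Ising chain as the quantum domino~\cite{domino}.

The soliton itself does not require $\Delta=1$.
For $\Delta>0$, the non-resonance conditions used above fail only at finitely many values.
Away from these, the same proof gives the hopping amplitude $(1+\cos\vartheta)/16h$ for triples and $(1+\sin\vartheta)/16h$ for long molecules, where $\tan\vartheta=\Delta$.
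The two coincide at the Heisenberg point.

\section{Dynamical probes at strong potential}
\label{sec:dynamics}

\subsection{Ballistic propagation}
We compare two initial states of the window.
The \emph{on} state is $\ket{q=0}$.
The \emph{off} state is built in the same way, except that $M_0$ has occupations $(1-\beta_0,1-\beta_0)$.
They differ only on the first five sites.
The rest of the chain is in an arbitrary state, which may be chosen so that a long sample is half filled and in the middle of its spectrum.

\begin{result}
\label{res:ballistic}
Let $h\to\infty$ with $t/h\to\infty$ and $t/h^{3/2}\to0$, and take a window with $6Jt\le\ell\le7Jt$.
Let $i$ be a B site of an inner triple whose domino number is at most $Jt$. Its distance from the left end of the window can be as large as $\tau^3Jt-O(1)\approx0.45\,t/h$.
For $\Delta=1$,
\begin{equation}
\big|\langle n_i(t)\rangle_{\rm on}-\langle n_i(t)\rangle_{\rm off}\big|\ge\frac23+\frac{\sqrt3}{2\pi}-o(1)\approx0.94 .
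\end{equation}
For $\Delta=0$ and the same initial states, this difference is $o(h^{-1/2})$.
\end{result}

\begin{proof}
In the off state $M_0$ looks standing, so no domino can flip and the window is stationary under $\Heff$.
For both states, the projector on the initial state of the window stays supported in the window under $\Heff$.
Since $r=O(t/h)$, the error \eqref{eq:error} is $O(t^2/h^3)=o(1)$.
Up to this error, the density difference is the probability that the domino containing $i$ has fallen under Eq.~\eqref{eq:path}.
This is at least the probability that $q\ge Jt$.

We may replace the path by a half-line. The two Taylor series agree up to order $\ell$, so the error is at most $2\sum_{p>\ell}(2Jt)^p/p!=o(1)$.
By odd reflection, the motion on the half-line is free motion on $\mathbb Z$ with momentum density $\pi^{-1}\sin^2\kappa$ on $[-\pi,\pi]$ and speed $2J|\sin\kappa|$.
Therefore $q/(2Jt)$ converges in distribution to $|\sin\kappa|$. The probability that $q\ge Jt$ tends to
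\[
\frac2\pi\int_{\pi/6}^{5\pi/6}\sin^2\kappa\,d\kappa=\frac23+\frac{\sqrt3}{2\pi}.
\]

For $\Delta=0$, a hop between a dimer and the centre of a triple changes $H_1$ by $\pm1/2$ and is not resonant.
Every other term of $\Heff$ in the window acts inside a single molecule.
So $n_i$ stays supported on its own triple, where the two states agree.
Eq.~\eqref{eq:error} with $r=3$ bounds the difference by $C(1/h+t/h^2)=o(h^{-1/2})$.
\end{proof}

\subsection{Beyond the avalanche threshold}
The soliton moves whatever the values of the $s_j$.
It therefore lives in a family of states with positive entropy per site, unlike the single particle of Sec.~\ref{sec:nogo}.
This improves the exponent in Eq.~\eqref{eq:Gamma}.

\begin{result}
\label{res:strict}
Let $\Delta=1$ and let $h$ be large enough.
Take a window with $2\ln h\le r\le h^{1/4}$ in which $X_1$ and $X_k$ are short.
Let $O$ and $O'$ be the densities on a B site of $M_1$ and of $M_{k-1}$ respectively.
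At infinite temperature, every complete family of l-bits and every splitting satisfy
\begin{equation}
\label{eq:strict}
\Gamma(O,O')\ge h^{-4}\,2^{\,r/\tau^4}\,2^{-r}.
\end{equation}
\end{result}

\begin{proof}
Let $P$ project on the sum of the $2^{k+1}$ orthogonal spaces $\mathcal K$ obtained by varying the $s_j$. Then $\|P\|^2=(\ell+1)2^{k+1-r}$.
Both $O$ and $O'$ commute with $P$.
On each $\mathcal K$ they equal $\ket0\!\bra0$ and $\ket\ell\!\bra\ell$, or the complementary projectors.

After rescaling time by $2J$, Eq.~\eqref{eq:path} is a free segment of $\ell+1\le r$ sites. Its transfer matrices at $E_0=0$ are rotations, so Lemma~\ref{lem:free} applies with $\Lambda=1$.
It provides a time $t\le Chr\ln r$ at which
\[
\|[(OP)_{\rm eff}(t),O']\|\ge\frac{2^{(k+1-r)/2}}{6r}.
\]
Apply Eq.~\eqref{eq:error} to $P$ and to $OP$. It shows that $O(t)P$ is within $Cr^2\ln r/h$ of $(OP)_{\rm eff}(t)$ in operator norm.
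Hence
\[
\|[O(t),O']\|\ge\|[O(t),O']P\|\ge2^{(k+1-r)/2}\Big(\frac1{6r}-\frac{Cr^{5/2}\ln r}{h}\Big)\ge\frac{2^{(k+1-r)/2}}{12r},
\]
where we used $r\le h^{1/4}$.
Lemma~\ref{lem:cone}, with $d=r-O(1)$, and Eq.~\eqref{eq:count} then give
\[
\sqrt\Gamma\ge\frac{c\;2^{-(1-\tau^{-4})r/2}}{h\,r^2\ln r}-Ce^{-r}.
\]
The last term is negligible for $r\ge2\ln h$. Since $r^2\ln r=o(h)$, Eq.~\eqref{eq:strict} follows.
\end{proof}

At $r\simeq h^{1/4}$, the rate $\Gamma$ exceeds the avalanche scale $2^{-r}$ by a factor $\exp(ch^{1/4})$, which \emph{increases} with the potential.
In terms of tails, a bound $C_he^{-d/\xi}$ with $\ln C_h=o(h^{1/4})$ requires
\[
\xi\ge\frac{\xi_c}{1-\tau^{-4}}-o(1)\approx1.17\,\xi_c\qquad(h\to\infty).
\]

\section{Conclusion}
\label{sec:conclusion}
We have shown that the interacting Fibonacci chain does not enter the standard l-bit phase at any potential or interaction strength.
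Complete families of l-bits that are quasi-local in operator norm do not exist.
At infinite temperature, neither l-bits nor time-averaged densities can have a localization length below the avalanche threshold.
The change of behaviour observed at $2\le h^*\le3.5$ in Ref.~\cite{mace} therefore cannot be a transition to an avalanche-stable l-bit phase.

At strong potential, the magic angle states discovered in that work turn out to carry a mobile excitation.
For $h\ll t\ll h^{3/2}$, the interacting chain transmits a signal ballistically while the free chain does not.

Our results have two limits.
First, we do not prove that typical states thermalize. Avalanche theory is a physical argument, and l-bits with averaged tails $\xi\ge\xi_c$ are not excluded. They could occur if the chain never produces a thermal seed, or in a phase with rare delocalized states like that of Ref.~\cite{tuli}.
Second, Results~\ref{res:ballistic} and~\ref{res:strict} are asymptotic in $h$, and we have not estimated how large $h$ must be.

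\paragraph{Future directions}
The spaces $\mathcal K$ form only a small part of the states of $\Heff$ in which motion extends over many molecules.
If some of the others are chaotic, they would act as thermal seeds created by the state, in a potential that has no rare regions.
The soliton also suggests a direct test in simulations or cold-atom experiments: the on and off states are products over molecules, and the predicted front moves at the speed $2\tau^3J\approx0.90/h$.

\begin{thebibliography}{99}
\bibitem{spa} M. Serbyn, Z. Papi\'c and D. A. Abanin, Phys. Rev. Lett. \textbf{111}, 127201 (2013).
\bibitem{hno} D. A. Huse, R. Nandkishore and V. Oganesyan, Phys. Rev. B \textbf{90}, 174202 (2014).
\bibitem{huveneers} F. Huveneers, \emph{Many-body localization: an introduction for mathematicians}, arXiv:2609.39462.
\bibitem{imbrie} J. Z. Imbrie, J. Stat. Phys. \textbf{163}, 998 (2016).
\bibitem{dhh} W. De Roeck, A. Hannani and F. Huveneers, \emph{A proof of many-body localization from the limited level attraction assumption}, arXiv:2612.37679.
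\bibitem{borgnia} D. S. Borgnia et al., \emph{Many-body localization in one-dimensional spin chains}, arXiv:2612.43760.
\bibitem{avalanche} W. De Roeck and F. Huveneers, Phys. Rev. B \textbf{95}, 155129 (2017).
\bibitem{morningstar} A. Morningstar, L. Colmenarez, V. Khemani, D. J. Luitz and D. A. Huse, Phys. Rev. B \textbf{105}, 174205 (2022).
\bibitem{tuvu} Y.-T. Tu, D. Vu and S. Das Sarma, \emph{Avalanche stability transition in interacting quasiperiodic systems}, arXiv:2207.05051.
\bibitem{mace} N. Mac\'e, N. Laflorencie and F. Alet, \emph{Many-body localization in a quasiperiodic Fibonacci chain}, SciPost Phys. \textbf{6}, 050 (2019), arXiv:1811.01912.
\bibitem{varma} V. K. Varma and M. \v{Z}nidari\v{c}, \emph{Diffusive transport in a quasiperiodic Fibonacci chain: absence of many-body localization at small interactions}, arXiv:1905.03128.
\bibitem{chiaracane} C. Chiaracane, F. Pietracaprina, A. Purkayastha and J. Goold, \emph{Quantum dynamics in the interacting Fibonacci chain}, arXiv:2101.01111.
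\bibitem{strkalj} A. \v{S}trkalj, E. V. H. Doggen, I. V. Gornyi and O. Zilberberg, \emph{Many-body localization in the interpolating Aubry-Andr\'e-Fibonacci model}, arXiv:2106.13841.
\bibitem{tuli} Y.-T. Tu, Z.-J. Li and S. Das Sarma, \emph{An asymptotically solvable model of many-body critical phases: mobility edges, scars, and inverted scars}, arXiv:2608.00157.
\bibitem{dlly} D. Damanik, M. Lemm, M. Lukic and W. Yessen, Phys. Rev. Lett. \textbf{113}, 127202 (2014).
\bibitem{bubbles} W. De Roeck, F. Huveneers, M. M\"uller and M. Schiulaz, Phys. Rev. B \textbf{93}, 014203 (2016).
\bibitem{lothaire} M. Lothaire, \emph{Algebraic Combinatorics on Words}, Cambridge University Press (2002), Chap.~2.
\bibitem{dl} D. Damanik and D. Lenz, \emph{Uniform spectral properties of one-dimensional quasicrystals, II. The Lyapunov exponent}, Lett. Math. Phys. \textbf{50}, 245 (1999), arXiv:math-ph/9905008.
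\bibitem{it} B. Iochum and D. Testard, J. Stat. Phys. \textbf{65}, 715 (1991).
\bibitem{dt} D. Damanik and S. Tcheremchantsev, \emph{Power-law bounds on transfer matrices and quantum dynamics in one dimension}, arXiv:math-ph/0206025.
\bibitem{nr} B. Nachtergaele and J. Reschke, \emph{Slow propagation in some disordered quantum spin chains}, arXiv:1906.10167.
\bibitem{tb} D. Toniolo and S. Bose, \emph{Stability of slow Hamiltonian dynamics from Lieb-Robinson bounds}, arXiv:2405.05958.
\bibitem{kca} I. H. Kim, A. Chandran and D. A. Abanin, \emph{Local integrals of motion and the logarithmic lightcone in many-body localized systems}, arXiv:1412.3073.
\bibitem{nsy} B. Nachtergaele, R. Sims and A. Young, J. Math. Phys. \textbf{60}, 061101 (2019).
\bibitem{ckva} A. Chandran, I. H. Kim, G. Vidal and D. A. Abanin, Phys. Rev. B \textbf{91}, 085425 (2015).
\bibitem{mgy} A. H. MacDonald, S. M. Girvin and D. Yoshioka, Phys. Rev. B \textbf{37}, 9753 (1988).
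\bibitem{domino} J.-S. Lee and A. K. Khitrin, Phys. Rev. A \textbf{71}, 062338 (2005).
\end{thebibliography}

\end{document}
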